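\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ep}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\arraystretch}{1.3}

\title{The run subalgebras of Solomon's descent algebra via subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Josuat-Verg\`es and Pang proved that grouping permutations by the number of alternating runs and the direction of the first run gives a subalgebra of the descent algebra, and they identified five commutative subalgebras of it. We give a short proof of their theorem, using no earlier results, by counting permutations as subwords of $12\dots n\,n\dots21\,12\dots n\cdots$. We also recover the orthogonal idempotents of these algebras.
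\end{abstract}

\section{Introduction}

The {\it alternating runs} of a permutation are its maximal monotone factors. For instance, $2574163$ has four of them: $257$, $741$, $16$ and $63$. Their enumeration goes back to Andr\'e~\cite{andre}. Doyle and Rockmore~\cite{doyle} found that they define two commutative subalgebras of the symmetric group algebra, and two more come from counting peaks \cite{abn,schocker}. Josuat-Verg\`es and Pang~\cite{jvp} placed these four, and a fifth, inside a single algebra $\cW^\pm$. It is spanned by the sums of permutations with a given number of runs and a given initial direction.

There are two proofs in \cite{jvp}. The first combines Solomon's theorem~\cite{solomon}, connectedness in the weak order and a bijection with several cases, and it does not give commutativity. The second follows the classical plan for the Eulerian algebra \cite{bayer,loday}: find elements $V_k^\pm$ whose indices multiply, then show that they span the right space. There the product rule comes from the splitting formula for noncommutative symmetric functions, and the span from separate counts for peaks and left peaks.

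The same elements occur elsewhere, up to conventions. Doyle and Rockmore multiply them in a monoid of shuffles built on Gray codes, and outline a computation of their coefficients through signed permutations. Petersen~\cite{petersen} obtains the products and the coefficients by extending Stembridge's theory of enriched $P$-partitions~\cite{stembridge}; see also \cite{fp}. For even $k$, Diaconis, Fulman and Holmes~\cite{dfh} multiply them by applying tent maps to random points, and derive the coefficients from \cite{stembridge}.

We keep the classical plan and these elements, and simplify both steps. We define $V_k^\pm$ as the sum of the permutations that occur as subwords of a zigzag word. The product rule then says that a zigzag of zigzags is a zigzag, and its proof involves no sorting, tie-breaking or coproduct. The coefficient of a permutation is the number of solutions of one inequality, in which only the number of changes of direction appears. This single count covers both signs and both parities of $k$, and it yields all six algebras together.

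Section~\ref{sec:proof} proves in this way the whole of \cite[Theorems~3.2 and~4.4]{jvp}, including the bases, commutativity and centrality. Section~\ref{sec:idem} is a supplement, in which we deduce the idempotents of \cite[Section~5]{jvp}.

\section{Preliminaries}

\subsection{Notations}

Fix $n\geq2$ and let $[n]=\{1,\dots,n\}$. A permutation $\sigma\in\mathfrak S_n$ is identified with the word $\sigma_1\dots\sigma_n$, and the product is given by $(\alpha\beta)_i=\alpha(\beta_i)$. Signs are identified with $\pm1$. An increasing word has {\it direction} $+$, and a decreasing word has direction $-$.

We work in $\mathbb Q[\mathfrak S_n]$, and subalgebras need not contain its unit. The {\it descent algebra} $\mathcal D_n$ consists of the elements in which the coefficient of $\sigma$ depends only on the descent set $\{i:\sigma_i>\sigma_{i+1}\}$. We use it only as a vector space.

\subsection{Runs and peaks}

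Let $W_k^\ep$ be the sum of the permutations with $k$ alternating runs, the first of which has direction $\ep$. It is nonzero exactly when $1\leq k\leq n-1$. Put
\[
 W_k=W_k^++W_k^-,\qquad W_k^\circ=W_k^++W_{k-1}^-.
\]
A {\it peak} of $\sigma$ is an index $1<i<n$ with $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$. The {\it left peaks} are the peaks, together with $1$ if $\sigma_1>\sigma_2$. Let $P_j$ and $P_j^\circ$ be the sums of the permutations with $j$ peaks and with $j$ left peaks, respectively. All these elements lie in $\mathcal D_n$.

\subsection{Subwords and zigzags}

Let $u$ be a word on the alphabet $[n]$. An {\it occurrence} of $\sigma\in\mathfrak S_n$ in $u$ is a set of $n$ positions, not necessarily adjacent, whose letters spell $\sigma$ from left to right. Put
\[
 \langle u\rangle=\sum_{\sigma\in\mathfrak S_n}(\text{number of occurrences of $\sigma$ in $u$})\,\sigma .
\]

\begin{defi}
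Let $u^+=u$, and let $u^-$ be $u$ read backwards. For $k\geq1$, the {\it zigzag} $Z_k^\ep(u)$ is the concatenation $u^\ep\,u^{-\ep}\,u^\ep\cdots$ of $k$ words, called its {\it blocks}. We set
\[
 V_k^\ep=\langle Z_k^\ep(12\dots n)\rangle,\qquad V_k=V_k^++V_k^-.
\]
\end{defi}

For example, when $n=3$ we have $V_3^+=\langle123\,321\,123\rangle$. Here $123$ has coefficient $7$, and every other permutation has coefficient $4$.

\section{Subword proof for the existence of run algebras}
\label{sec:proof}

\begin{defi}
Each space in the first column below is the span of the elements in the second column, for $k\geq1$.
\[
\begin{array}{c|l|l|c}
\text{space}&\text{defining family}&\text{zigzag family}&\text{bound}\\ \hline
\cW^\pm&W_k^+,\ W_k^-&V_k^+,\ V_k^-&n-1\\
\cW&W_k&V_k&n-1\\
\cW^\circ&W_k^\circ&V_k^+&n\\
\cC&W_k^+,\,W_k^-\ (k\text{ odd}),\ W_k\ (k\text{ even})
   &V_k^+,\,V_k^-\ (k\text{ odd}),\ V_k\ (k\text{ even})&n-1\\
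\cP&P_{k/2-1}\ (k\text{ even})&V_k^-\ (k\text{ even})&n+1\\
\cP^\circ&P^\circ_{(k-1)/2}\ (k\text{ odd})&V_k^+\ (k\text{ odd})&n+1
\end{array}
\]
\end{defi}

A defining element is nonzero exactly when $k$ is at most the bound in its row. The nonzero ones have disjoint supports, so they form a basis.

\begin{theo}[Josuat-Verg\`es and Pang]\label{main}
The space $\cW^\pm$ is a subalgebra of $\mathcal D_n$. The other five spaces are commutative subalgebras of $\cW^\pm$, and $\cP^\circ$ is central in $\cW^\pm$. Each of the six spaces is spanned by its zigzag family, and the members with $k$ at most the bound form a basis.
\end{theo}

\subsection{The product rule}

\begin{lemm}\label{product}
For every word $u$ we have $\langle Z_l^\delta(u)\rangle=\langle u\rangle\,V_l^\delta$. Consequently,
\begin{equation}\label{mult}
 V_k^\ep\,V_l^\delta=
 \begin{cases}
  V_{kl}^{\ep}&\text{if $k$ is even},\\
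  V_{kl}^{\ep\delta}&\text{if $k$ is odd}.
 \end{cases}
\end{equation}
\end{lemm}

\begin{proof}
Project each position of $Z_l^\delta(u)$ to the position of $u$ that it copies. An occurrence of a permutation in $Z_l^\delta(u)$ uses each letter once, so it projects to an occurrence $S$ of some permutation $\alpha$ in $u$. The positions lying over $S$ spell $Z_l^\delta(\alpha)$, which is $Z_l^\delta(12\dots n)$ with each letter $i$ renamed $\alpha_i$. So the occurrences that project to $S$ contribute $\alpha V_l^\delta$. Summing over $S$ gives the first claim.

Now take $u=Z_k^\ep(12\dots n)$. Its reversal is $u$ if $k$ is even, and $Z_k^{-\ep}(12\dots n)$ if $k$ is odd. Hence $Z_l^\delta(u)$ is the zigzag of $12\dots n$ with $kl$ blocks and initial direction $\ep$ or $\ep\delta$, respectively.
\end{proof}

\subsection{Counting occurrences}

Given $k$, $\ep$ and $\sigma\in\mathfrak S_n$, we list the directions of the steps of $\sigma$, and add at the two ends the directions of the first and last blocks of the zigzag:
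\[
 d_0=\ep,\qquad d_i=\sgn(\sigma_{i+1}-\sigma_i)\quad(0<i<n),\qquad d_n=(-1)^{k-1}\ep .
\]
Call $i\in[n]$ a {\it turn} if $d_{i-1}\neq d_i$. The turns depend on $k$ only through its parity, and their number is congruent to $k-1$ modulo $2$. Let $U_k^\ep$ be the sum of the permutations with exactly $k-1$ turns.

\begin{lemm}\label{count}
There are integers $c_{k,r}$, independent of $\ep$, such that
\[
 V_k^\ep=2^{k-1}U_k^\ep+\sum_{\substack{1\leq r<k\\ r\equiv k\bmod 2}}c_{k,r}\,U_r^\ep .
\]
\end{lemm}

\begin{proof}
Continue $Z_k^\ep(12\dots n)$ to an infinite zigzag, with blocks numbered $0,1,2,\dots$. For each $i\in[n]$ choose a copy of the letter $\sigma_i$, say in block $a_i$. Let $b_i$ be whichever of the blocks $a_i$, $a_i+1$ has direction $d_i$, and let $b_0=0$. For $0<i<n$, the first copy of $\sigma_{i+1}$ after the chosen copy of $\sigma_i$ lies in block $b_i$. Also $a_n\leq k-1$ if and only if $b_n\leq k-1$, because block $k-1$ has direction $d_n$. So the chosen copies form an occurrence of $\sigma$ in the first $k$ blocks exactly when
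\[
 m_i:=a_i-b_{i-1}\geq0\quad\text{for all }i\in[n],\qquad\text{and}\qquad b_n\leq k-1 .
\]
Any integers $m_1,\dots,m_n\geq0$ determine $a_1,b_1,a_2,b_2,\dots$ one after the other. The difference $b_i-b_{i-1}$ is $m_i$ or $m_i+1$, and it is odd exactly when $i$ is a turn. Therefore the coefficient of $\sigma$ in $V_k^\ep$ is the number of solutions in nonnegative integers of
\begin{equation}\label{ineq}
 \sum_{i\text{ a turn}}\lceil m_i\rceil_{\rm odd}\;+\sum_{i\text{ not a turn}}\lceil m_i\rceil_{\rm even}\;\leq\;k-1,
\end{equation}
where $\lceil m\rceil_{\rm odd}$ and $\lceil m\rceil_{\rm even}$ are the least odd and the least even integer $\geq m$.

This number depends only on $k$ and the number of turns. With more than $k-1$ turns there is no solution. With exactly $k-1$ turns there are $2^{k-1}$ solutions: $m_i\in\{0,1\}$ at the turns, and $m_i=0$ elsewhere.
\end{proof}

\subsection{The six algebras}

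\begin{proof}[Proof of Theorem~\ref{main}]
The sum of the permutations with $k-1$ turns in $[n-1]$ is $W_k^\ep+W_{k-1}^{-\ep}$. By parity, there are $k-1$ turns in all exactly when there are $k-1$ or $k-2$ turns in $[n-1]$. Thus
\begin{equation}\label{UW}
 U_k^\ep=W_k^\ep+W_{k-1}+W_{k-2}^{-\ep}.
\end{equation}
In particular,
\begin{equation}\label{UW2}
 U_k^++U_k^-=W_k+2W_{k-1}+W_{k-2},\qquad U_k^+=W_k^\circ+W_{k-1}^\circ .
\end{equation}
The turns from $+$ to $-$ are the peaks when $(d_0,d_n)=(-,+)$, and the left peaks when $(d_0,d_n)=(+,+)$. They alternate with the turns from $-$ to $+$, so
\begin{equation}\label{UP}
 U_{2j+2}^-=P_j,\qquad U_{2j+1}^+=P_j^\circ .
\end{equation}

Take any row of the table and any $K$, and keep only the indices $k\leq K$. By Lemma~\ref{count}, the span of the zigzag family is unchanged when each $V_k^\ep$ is replaced by $U_k^\ep$. The resulting family is unitriangular in terms of the defining family: use \eqref{UW} for $\cW^\pm$ and $\cC$, \eqref{UW2} for $\cW$ and $\cW^\circ$, and \eqref{UP} for $\cP$ and $\cP^\circ$. So the zigzag and defining families have the same span for every $K$. This proves the last sentence of the theorem, and shows that all the spaces lie in $\cW^\pm$.

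By \eqref{mult}, $\cW^\pm$ is closed under products. The same rule gives
\[
\begin{array}{lll}
 \cW:&V_kV_l=2V_{kl},\\
 \cW^\circ,\ \cP^\circ:&V_k^+V_l^+=V_{kl}^+,\\
 \cP:&V_k^-V_l^-=V_{kl}^-&(k,l\text{ even}),\\
 \cC:&V_k^\ep V_l^\delta=V_{kl}^{\ep\delta}&(k,l\text{ odd}),\\
     &V_k^\ep V_l=V_{kl}=V_lV_k^\ep&(k\text{ odd},\ l\text{ even}),
\end{array}
\]
and the first line also covers two even indices in $\cC$. So these five spaces are commutative algebras. Finally, $V_k^+V_l^\delta=V_{kl}^\delta=V_l^\delta V_k^+$ for odd $k$ and all $l$, so $\cP^\circ$ is central.
\end{proof}

Since each defining basis consists of sums over disjoint sets of permutations, its structure constants are nonnegative integers. Its $\mathbb Z$-span is therefore closed under products too.

\begin{rema}
An occurrence of $\sigma$ in a zigzag amounts to cutting $\sigma$ into $k$ possibly empty factors, monotone in alternate directions. So our $V_k^\ep$ is the element $V_{k,n}^\ep$ of \cite{jvp}. Rule~\eqref{mult} is \cite[Proposition~4.1]{jvp} and appeared earlier in \cite{petersen}. Lemma~\ref{count} unifies \cite[Propositions~4.2 and~4.3]{jvp}, and generating functions for the coefficients can be found in \cite{gz,petersen,stembridge}. What we contribute is the proofs of the two lemmas.

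The tools have relatives in other settings. The element $\langle u\rangle$ is the multilinear part of the Magnus transform of $u$ \cite[Chapter~6]{lothaire}. Earliest placements of letters in a different zigzag word are used to construct superpatterns~\cite{ev}. Ohsugi and Tsuchiya~\cite{ot} encode the left enriched $P$-partitions of a naturally labelled poset by lattice points, which is close in spirit to \eqref{ineq} when there are no turns.
\end{rema}

\section{The orthogonal idempotents}
\label{sec:idem}

The results of this section are \cite[Theorems~5.3 and~5.5]{jvp}; for the peak algebras see also \cite{petersen,schocker}. As in \cite{jvp,loday,petersen}, we expand in powers of $k$.

\subsection{The commutative subalgebras}

Write $k=2m$ or $k=2m+1$, and group the first $2m$ blocks of the zigzag into $m$ identical pairs. For fixed $\ep$ and fixed parity of $k$, the occurrences that meet $i$ prescribed pairs and no other pair contribute to $V_k^\ep$ an element depending only on $i$, which is zero for $i>n$. So $V_k^\ep$ is a combination of the $\binom mi$ with $i\leq n$, and there are unique elements $I_j^\ep$, $J_j^\ep$ such that
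\[
 V_k^\ep=\sum_{j=0}^nk^jI_j^\ep\quad(k\text{ even}),\qquad
 V_k^\ep=\sum_{j=0}^nk^jJ_j^\ep\quad(k\text{ odd}).
\]
Compare the coefficients of $k^il^j$ in \eqref{mult}. Products of these elements with different lower indices vanish, and
\begin{equation}\label{IJ}
 I_j^\ep X_j^\delta=I_j^\ep,\qquad J_j^\ep X_j^\delta=X_j^{\ep\delta}\qquad(X=I\text{ or }J).
\end{equation}

We use the symmetric functions $h_i$, $e_i$, $p_\lambda$ and the integers $z_\lambda$ of \cite[I.2]{macdonald}. Write $\ell_o(\lambda)$ and $\ell_e(\lambda)$ for the numbers of odd and even parts of a partition $\lambda$. Let $\Gamma$ be the linear map on $\mathcal D_n$ sending the sum of the permutations with descent set $D$ to the ribbon Schur function $\sum x_{w_1}\cdots x_{w_n}$, summed over the words $w$ in positive integers with descent set $D$.

\begin{theo}\label{idem}
For each commutative algebra of Theorem~\ref{main}, the elements listed for it below, with $j\equiv n\bmod2$, form a basis of orthogonal idempotents. The image of each under $\Gamma$ is $\sum p_\lambda/z_\lambda$, over the partitions $\lambda$ of $n$ with $\ell_o(\lambda)=j$ and $\ell_e(\lambda)$ as indicated.\footnote{In the arXiv text of \cite{jvp}, the element in the fourth row is printed with an extra factor $\frac12$.}
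\[
\begin{array}{c|c|c|c}
\text{algebra}&\text{element}&\text{range}&\ell_e(\lambda)\\ \hline
\cP&I_j^-&1\leq j\leq n&\text{zero}\\
\cP^\circ&J_j^+&0\leq j\leq n&\text{arbitrary}\\
\cW^\circ&I_j^+&1\leq j\leq n&\text{zero}\\
\cW^\circ&J_j^+-I_j^+&0\leq j\leq n-2&\text{positive}\\
\cW,\ \cC&\frac12(I_j^++I_j^-)&1\leq j\leq n&\text{zero}\\
\cW,\ \cC&\frac12(J_j^++J_j^--I_j^+-I_j^-)&0\leq j\leq n-4&\text{positive and even}\\
\cC&\frac12(J_j^+-J_j^-)&0\leq j\leq n-2&\text{odd}
\end{array}
\]
\end{theo}

\begin{proof}
The coefficients of a polynomial lie in the span of its values on any infinite set. So each element belongs to the stated algebras, by Theorem~\ref{main}.

By \eqref{IJ}, the elements $I_j^\ep$ and $J_j^+$ are idempotent, and $I_j^+J_j^+=J_j^+I_j^+=I_j^+$. Likewise $A=\frac12(I_j^++I_j^-)$ is idempotent, the two elements $E^\pm=\frac12(J_j^+\pm J_j^-)$ are orthogonal idempotents, $AE^+=E^+A=A$, and $AE^-=E^-A=0$. Hence each list consists of orthogonal idempotents.

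Now sort the occurrences counted by $V_k^\ep$ according to the number of letters taken from each block. Each class sums to an element of $\mathcal D_n$ whose image is a product over the blocks: a block supplying $i$ letters gives $h_i$ if it is increasing, and $e_i$ if it is decreasing. Recall that $\sum_{i\geq0} h_i=\exp\sum_{i\geq1} p_i/i$ and $\sum_{i\geq0} e_i=\exp\sum_{i\geq1}(-1)^{i-1}p_i/i$. So $\Gamma(V_k^\ep)$ is the degree $n$ part of
\[
 \exp\Big(k\sum_{i\text{ odd}}\frac{p_i}i+s\sum_{i\text{ even}}\frac{p_i}i\Big)
 =\sum_\lambda k^{\ell_o(\lambda)}s^{\ell_e(\lambda)}\frac{p_\lambda}{z_\lambda},
\]
where $s=0$ for even $k$, $s=\ep$ for odd $k$, and $0^0=1$. Extracting the coefficient of $k^j$ gives the stated images. These are nonzero in the stated ranges, so each list is linearly independent. The lists for $\cP$, $\cP^\circ$, $\cW^\circ$, $\cW$, $\cC$ have lengths $\lceil n/2\rceil$, $\lfloor n/2\rfloor+1$, $n$, $n-1$, $n-1+\lfloor n/2\rfloor$, which are the dimensions of these algebras.
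\end{proof}

\subsection{The full run algebra}

\begin{theo}
The idempotents listed for $\cC$ are a complete set of primitive orthogonal idempotents of $\cW^\pm$.
\end{theo}

\begin{proof}
Let $\mathcal N$ be the span of the elements $N_k=V_k^+-V_k^-$ with $k$ even, so that $\cW^\pm=\cC+\mathcal N$. By \eqref{mult}, $N_kV_l^\delta=N_{kl}$, while $V_l^\delta N_k$ is $\delta N_{kl}$ for odd $l$ and $0$ for even $l$. Thus $\mathcal N$ is an ideal with square zero. By Theorem~\ref{idem}, $\cC$ is a product of copies of $\mathbb Q$, so $\cC\cap\mathcal N=0$ and $\cW^\pm/\mathcal N\cong\cC$. The listed idempotents are primitive in this quotient, hence also in $\cW^\pm$, since $\mathcal N$ contains no nonzero idempotent. Their sum is the unit of $\cC$, which is the identity permutation $W_1^+$.
\end{proof}

\end{document}
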